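\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}_c^\infty}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title[Reverse Riesz Inequality by Semigroup Domination]{Reverse Riesz Inequality on Manifolds with Ends by Semigroup Domination}
\author{Claude}
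\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a connected sum of finitely many products $\R^{n_i}\times\M_i$, with $\M_i$ compact. We give a short proof of Dangyang He's theorem that $\|\Delta^{1/2}f\|_p\le C\|\nabla f\|_p$ on $\M$ for every $1<p<\infty$. The heat semigroups of $\M$ and of $\R^{n_i}\times\M_i$ both dominate the Dirichlet semigroup of the end they share. By H\"older's inequality and the maximal theorem, their square roots therefore differ only by a Hardy term.

The proof uses no parametrix, no heat kernel bound on $\M$ and no previous result on Riesz transforms on connected sums. It applies without change when some of the $n_i$ equal $2$.
\end{abstract}

\maketitle

\tableofcontents

\blfootnote{\textit{2020 Mathematics Subject Classification.} 42B20, 58J35.}
\blfootnote{\textit{Keywords and Phrases.} Reverse Riesz inequality, manifolds with ends, Dirichlet heat semigroup, Hardy inequality.}

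\section{Introduction}

On Euclidean space, the theorems of M.~Riesz and of Calder\'on and Zygmund show that the gradient and the square root of the Laplacian define equivalent $L^p$ norms for $1<p<\infty$. Strichartz \cite{Str} asked how much of this survives on a complete Riemannian manifold $M$. Let $\nabla$ be the gradient of $M$ and $\Delta$ its non-negative Laplace--Beltrami operator, and abbreviate $\||\nabla f|\|_p$ to $\|\nabla f\|_p$. The question has two halves, the Riesz inequality
\begin{equation}\tag{$\mathrm{R}_p$}\label{Rp}
\|\nabla f\|_p\le C\|\Delta^{1/2}f\|_p\quad\forall f\in\Cc(M)
\end{equation}
and the reverse Riesz inequality
\begin{equation}\tag{$\mathrm{RR}_p$}\label{RRp}
\|\Delta^{1/2}f\|_p\le C\|\nabla f\|_p\quad\forall f\in\Cc(M).
\end{equation}
Both are equalities when $p=2$, and \eqref{Rp} implies $(\mathrm{RR}_{p'})$, where $1/p+1/p'=1$; see \cite{CD}.

We recall what is known in general. Bakry \cite{B} proved both inequalities under non-negative Ricci curvature. Auscher and Coulhon \cite{AC} obtained \eqref{RRp} for $q<p<2$ from volume doubling and an $L^q$ Poincar\'e inequality. Recently Chen, Jiang, Li and Li \cite{CJLL} proved \eqref{Rp} for $1<p\le2$ on every complete non-compact manifold, so that \eqref{RRp} always holds for $p\ge2$. For $p<2$ it can fail \cite{CCFR}.

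\medskip

This note concerns the following manifolds, which need not be doubling.

\begin{definition}\label{def}
Let $\V_i=\R^{n_i}\times\M_i$, $1\le i\le l$, be Riemannian products of the same dimension, where each $\M_i$ is compact, connected and without boundary (possibly a point). We write
\begin{equation}\label{eq_M}
\M=(\R^{n_1}\times\M_1)\#\cdots\#(\R^{n_l}\times\M_l)
\end{equation}
if $\M$ is a complete connected manifold which, outside a compact set $K$, is the disjoint union of ends $E_i$ isometric to $\V_i\setminus K_i$, with $K_i$ compact. We put $n_*=\min_i n_i$.
\end{definition}

For $l\ge2$ and $n_*\ge3$, Hassell and Sikora \cite{HS}, extending Carron, Coulhon and Hassell \cite{CCH}, showed that \eqref{Rp} holds on $\M$ exactly when $1<p<n_*$. For two ends with $n_1=2$ and $n_2\ge3$ the range is $1<p\le2$ \cite{HNS}. He \cite{He1} discovered that in both situations the reverse inequality holds for all $p$. Our purpose is to give a simpler proof of his two main theorems, which are contained in the following statement.

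\begin{theorem}\label{thm_main}
Let $\M$ be as in \eqref{eq_M}, with $l\ge1$ and $n_*\ge2$. For every $1<p<\infty$ there is a constant $C$ such that
\[
\|\Delta^{1/2}f\|_p\le C\|\nabla f\|_p\quad\forall f\in\Cc(\M).
\]
\end{theorem}

The proof in \cite{He1} starts from the low energy resolvent parametrices of \cite{HS,HNS} and cancels their worst term by an integration by parts, called harmonic annihilation. Two later papers of He reach parts of the theorem by other means. In \cite{He2}, Carron's Poisson parametrix \cite{C} is used to prove that \eqref{RRp} is stable under gluing for $p<\nu$, provided that all the $\V_i$ satisfy a Sobolev or Nash inequality of dimension $\nu$. As stated, this hypothesis excludes compact factors of positive dimension. In \cite{He3}, a local singular integral theorem gives \eqref{RRp} up to a Hardy term, whose weight is determined by the Ricci curvature. This recovers the case in which $n_*\ge3$ and every $\M_i$ has non-negative Ricci curvature \cite[Remark 1.2]{He3}. All three papers obtain the large exponents by duality from a theorem on \eqref{Rp}.

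Our proof rests on one estimate, Lemma~\ref{lem_key}, whose proof sees $\M$ only through positivity and the maximal theorem for its heat semigroup. It quickly gives \eqref{RRp} up to a Hardy term. Hardy's inequality then settles $p<2$, and an interpolation for radial functions settles $p\ge2$. The only Riesz-type estimates we quote are the Euclidean one and Bakry's local one.

The plan of comparing a Dirichlet operator with an ambient one through their heat kernels, with the help of a half-space, and of absorbing the difference by Hardy's inequality comes from the work of Killip, Visan and Zhang \cite{KVZ} on convex obstacles. Jiang and Lin \cite{JL} applied it to \eqref{RRp} on exterior Lipschitz domains. Those arguments use square functions and pointwise Gaussian bounds for the difference of the kernels. The observation made here is that the \emph{total mass} of the difference is enough, and that this mass can be estimated inside a single end. The step from mass to $L^p$ bounds, by H\"older's inequality and the maximal theorem, is a familiar device. Hardy inequalities were used for \eqref{RRp} on manifolds in \cite{DR,He1,He3}, and Proposition~\ref{prop} has the same form as \cite[Theorem A(i)]{He3}.

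\section{Comparison of Square Roots on an End}

After enlarging $K$ and multiplying the metric by a constant, which does not affect \eqref{RRp}, we may assume that
\[
E_i=\{x\in\R^{n_i}:|x|>1\}\times\M_i .
\]
Set $\rho(x,y)=|x|$ on $E_i$ and $\rho=1$ on $K$. Then $\Omega=\{\rho<3\}$ is a bounded connected domain with smooth boundary. Fix a smooth $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,2]$ and $\theta=1$ on $[3,\infty)$. Functions on $E_i$ are extended by zero to $\M$ or to $\V_i$. We may take all functions to be real. The constants implicit in $\lesssim$ depend only on $\M$ and on the exponents.

Besides the $L^p$ Poincar\'e inequality on compact connected manifolds, with or without boundary, we use the following classical facts. In them $1<p<\infty$, and $\N$ is a complete manifold with Ricci curvature bounded below, such as $\M$ or $\V_i$.

\smallskip
(i) \emph{The Euclidean inequality} \cite[Chapters II and III]{St1}. \eqref{RRp} holds on $\R^n$.

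(ii) \emph{Bakry's local inequality} \cite[Section 4]{B}. For $f\in\Cc(\N)$,
\[
\|\Delta_\N^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f\|_p .
\]

(iii) \emph{The maximal theorem} \cite[Chapter III]{St2}. For $g\in L^p(\N)$,
\[
\Big\|\sup_{t>0}|e^{-t\Delta_\N}g|\Big\|_p\lesssim\|g\|_p .
\]

(iv) \emph{Domination} \cite{G}. The Dirichlet heat kernel of an open set $U\subset\N$ is symmetric and non-negative, has mass at most one, and increases with $U$. For $U=\N$ it is the heat kernel of $\N$.

(v) \emph{Hardy's inequality} \cite[Theorem 330]{HLP}. Let $v\in\mathcal C^1([1,\infty))$. If $p<n$ and $v$ vanishes near infinity, or if $p>n$ and $v(1)=0$, then
\[
\int_1^\infty\Big|\frac{v(r)}r\Big|^pr^{n-1}\,dr\le\Big(\frac p{|n-p|}\Big)^p\int_1^\infty|v'(r)|^pr^{n-1}\,dr .
\]

\smallskip
Let $L$ be the Dirichlet Laplacian of an open set $U\subset\N$, and let $u\in\Cc(U)$. The spectral theorem gives
\begin{equation}\label{eq_sqrt}
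L^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-e^{-tL}u)\,\frac{dt}{t^{3/2}} .
\end{equation}
The integral converges absolutely in $L^2$ and in $L^\infty$, because
\begin{equation}\label{eq_ftc}
u-e^{-tL}u=\int_0^te^{-sL}Lu\,ds .
\end{equation}

\begin{lemma}\label{lem_key}
Let $\N$ be either $\M$ or $\V_i$, and let $\Delta_E$ be the Dirichlet Laplacian of $E=E_i$. For $1<p<\infty$ and $u\in\Cc(E)$,
\[
\big\|\Delta_E^{1/2}u-\Delta_\N^{1/2}u\big\|_{L^p(\N)}\lesssim\Big\|\frac u{\rho-1}\Big\|_{L^p(E)} .
\]
\end{lemma}

\begin{proof}
Put $Q_t=e^{-t\Delta_\N}-e^{-t\Delta_E}$, the Dirichlet kernel being extended by zero. By (iv), the kernel of $Q_t$ is symmetric and lies between $0$ and the heat kernel of $\N$.

We first estimate its mass at a point $z=(x,y)\in E$. Let $\delta=\delta(z)=|x|-1$. The end $E$ contains $H\times\M_i$, where $H=\{x':x'\cdot x>|x|\}$ is a half-space whose boundary is at distance $\delta$ from $x$. By reflection, the Dirichlet heat kernel of $H\times\M_i$ has mass $\frac2{\sqrt\pi}\int_0^{\delta/(2\sqrt t)}e^{-s^2}ds$ at $z$. Hence (iv) gives
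\begin{equation}\label{eq_mass}
Q_t1(z)\le1-e^{-t\Delta_E}1(z)\le\frac2{\sqrt\pi}\int_{\delta/(2\sqrt t)}^\infty e^{-s^2}\,ds\le e^{-\delta^2/(4t)} .
\end{equation}

Now let $g\in\Cc(\N)$, fix $1<q<p'$, and set $G=\big(\sup_{t>0}e^{-t\Delta_\N}|g|^q\big)^{1/q}$. By (iii) with exponent $p'/q$, we have $\|G\|_{p'}\lesssim\|g\|_{p'}$. H\"older's inequality for the kernel of $Q_t$ and \eqref{eq_mass} show that on $E$
\[
|Q_tg|\le(Q_t1)^{1/q'}(Q_t|g|^q)^{1/q}\le e^{-\delta^2/(4q't)}\,G .
\]
Use \eqref{eq_sqrt}, the symmetry of $Q_t$ and the identity $\int_0^\infty e^{-a/t}t^{-3/2}dt=\sqrt{\pi/a}$ to get
\begin{align*}
\big|\langle\Delta_E^{1/2}u-\Delta_\N^{1/2}u,g\rangle\big|
&=\frac1{2\sqrt\pi}\Big|\int_0^\infty\langle u,Q_tg\rangle\,\frac{dt}{t^{3/2}}\Big|\\
&\le\sqrt{q'}\int_E\frac{|u|}\delta\,G\lesssim\Big\|\frac u\delta\Big\|_p\|g\|_{p'} .
\end{align*}
The lemma follows by duality.
\end{proof}

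From now on $\Delta$ is the Laplacian of $\M$.

\begin{proposition}\label{prop}
For $1<p<\infty$ and $f\in\Cc(\M)$,
\begin{equation}\label{eq_star}
\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f/\rho\|_p .
\end{equation}
\end{proposition}

\begin{proof}
Call the right-hand side $A$. On $E_i$, let $\Pi_if(x)$ be the mean of $f(x,\cdot)$ over $\M_i$, and write
\[
f=f_0+\sum_{i=1}^lu_i,\qquad u_i=\theta(\rho)\,\Pi_if\in\Cc(E_i).
\]
We have $|\nabla\theta(\rho)|\lesssim1/\rho$, and $\rho-1\ge\rho/2$ on the support of $u_i$. So Jensen's inequality gives
\[
\|\nabla u_i\|_p+\|u_i/(\rho-1)\|_p\lesssim A .
\]
Since $u_i$ depends only on $x$, the operator $\Delta_{\V_i}^{1/2}$ acts on it as $\Delta_{\R^{n_i}}^{1/2}$. Thus $\|\Delta_{\V_i}^{1/2}u_i\|_{L^p(\V_i)}\lesssim A$ by (i). Lemma~\ref{lem_key}, applied first in $\M$ and then in $\V_i$, yields
\[
\|\Delta^{1/2}u_i\|_{L^p(\M)}\lesssim\|\Delta_{E_i}^{1/2}u_i\|_{L^p(E_i)}+A\lesssim\|\Delta_{\V_i}^{1/2}u_i\|_{L^p(\V_i)}+A\lesssim A .
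\]

As for $f_0$, we have $\|\nabla f_0\|_p\lesssim A$ and $\|f_0\|_{L^p(\Omega)}\le2\|f\|_{L^p(\Omega)}\lesssim A$. On $E_i\setminus\Omega$ we have $f_0=f-\Pi_if$, whose $L^p$ norm is $\lesssim\|\nabla f\|_p$ by the Poincar\'e inequality on $\M_i$. Hence $\|f_0\|_p\lesssim A$, and (ii) gives $\|\Delta^{1/2}f_0\|_p\lesssim A$.
\end{proof}

\section{Proof of the Main Result: Removing the Hardy Term}

It remains to remove $\|f/\rho\|_p$ from \eqref{eq_star}. For $p<n_*$ this is done by integrating along rays from infinity, where $f$ vanishes. For larger $p$ the only obstacle is the radial part of $f$ on each end. We treat that part by integrating from the core when $p>n_i$, by the energy identity when $p=2$, and by interpolation in between.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $f\in\Cc(\M)$.

\smallskip
\textbf{Case 1: $1<p<n_*$.} Apply (v) to $r\mapsto f(r\omega,y)$ and integrate over $(\omega,y)\in\mathbb S^{n_i-1}\times\M_i$. This gives $\|f/\rho\|_{L^p(E_i)}\lesssim\|\nabla f\|_p$ for every $i$. By the Poincar\'e inequality on $\Omega$,
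\[
\|f\|_{L^p(\Omega)}\lesssim\|\nabla f\|_p+\|f\|_{L^p(\Omega\cap E_1)}\lesssim\|\nabla f\|_p .
\]
So $\|f/\rho\|_p\lesssim\|\nabla f\|_p$, and Proposition~\ref{prop} gives \eqref{RRp}. As $n_*\ge2$, this covers all $p<2$.

\smallskip
\textbf{Case 2: $2\le p<\infty$.} We work in the space $\D$ of smooth functions on $\M$ that are constant near infinity on each end. The constants may differ from end to end.

\begin{lemma}\label{lem_D}
For $F\in\D$, the integral \eqref{eq_sqrt} with $L=\Delta$ and $u=F$ converges at every point. The resulting linear extension of $\Delta^{1/2}$ annihilates constants, satisfies \eqref{eq_star} for every exponent in $(1,\infty)$, and satisfies $\|\Delta^{1/2}F\|_2\le\|\nabla F\|_2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_D}]
For $R\ge1$ put $F_R=(1-\theta(\rho/R))F\in\Cc(\M)$. As $R\to\infty$, we have $F_R\to F$ and $\Delta F_R\to\Delta F$ pointwise and boundedly. So \eqref{eq_ftc} holds for $F$, and $|F_R-e^{-t\Delta}F_R|\le C_F\min(t,1)$ uniformly in $R$. By dominated convergence, $\Delta^{1/2}F$ is well defined and is the pointwise limit of $\Delta^{1/2}F_R$. Also $\Delta^{1/2}1=0$ by \eqref{eq_ftc}. Since $|\nabla F_R|\lesssim|\nabla F|+|F|/\rho$, Fatou's lemma extends \eqref{eq_star} to $F$.

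Next, \eqref{eq_ftc} shows that the part $0<t<T$ of the integral \eqref{eq_sqrt} equals $m_T(\Delta)\Delta F$, where $\Delta F\in\Cc(\M)$ and
\[
m_T(\lambda)=\frac1{2\sqrt\pi}\int_0^T\frac{1-e^{-t\lambda}}\lambda\,\frac{dt}{t^{3/2}} .
\]
The function $m_T$ is bounded, and $0\le\lambda^{1/2}m_T(\lambda)\le1$. Since $\nabla F$ has compact support, for $g\in\Cc(\M)$ we may integrate by parts:
\begin{align*}
|\langle m_T(\Delta)\Delta F,g\rangle|&=|\langle\nabla F,\nabla m_T(\Delta)g\rangle|\\
&\le\|\nabla F\|_2\|\Delta^{1/2}m_T(\Delta)g\|_2\le\|\nabla F\|_2\|g\|_2 .
\end{align*}
Thus $\|m_T(\Delta)\Delta F\|_2\le\|\nabla F\|_2$. Let $T\to\infty$ and use Fatou's lemma again.
\end{proof}

\begin{lemma}\label{lem_radial}
Let $2\le p<\infty$. If $F\in\D$ is supported in $E_i$ and depends only on $\rho$ there, then $\|\Delta^{1/2}F\|_p\lesssim\|\nabla F\|_p$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_radial}]
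Such functions are exactly those of the form
\[
Ja=\mathbf 1_{E_i}\int_1^\rho a(r)\,dr,\qquad a\in\Cc((1,\infty)).
\]
With $d\sigma=r^{n_i-1}dr$, the norm $\|\nabla Ja\|_q$ is a constant multiple of $\|a\|_{L^q(\sigma)}$. By Lemma~\ref{lem_D}, the linear map $a\mapsto\Delta^{1/2}Ja$ is bounded from $L^2(\sigma)$ to $L^2(\M)$. If $\max(p,n_i)<q<\infty$, then (v) gives $\|Ja/\rho\|_q\lesssim\|a\|_{L^q(\sigma)}$. So, by \eqref{eq_star} on $\D$, the map is also bounded from $L^q(\sigma)$ to $L^q(\M)$. Its two extensions agree on $L^2(\sigma)\cap L^q(\sigma)$, in which $\Cc((1,\infty))$ is dense. The Riesz--Thorin theorem gives the bound at $p$.
\end{proof}

We return to $f$ and subtract from it its mean over $\Omega$. This changes neither $\nabla f$ nor $\Delta^{1/2}f$. Now $f\in\D$, and $\|f\|_{L^p(\Omega)}\lesssim\|\nabla f\|_p$ by the Poincar\'e inequality. Let $\bar f_i(r)$ be the mean of $f(r\omega,y)$ over $\Sigma_i=\mathbb S^{n_i-1}\times\M_i$, and write
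\[
f=h+\sum_{i=1}^lF_i,\qquad F_i=\mathbf 1_{E_i}\,\theta(\rho)\,\bar f_i(\rho).
\]
All these functions belong to $\D$. By Jensen's inequality,
\[
\|\nabla F_i\|_p+\|F_i\|_{L^p(\Omega)}\lesssim\|\nabla f\|_p+\|f\|_{L^p(\Omega)}\lesssim\|\nabla f\|_p .
\]
Hence $\|\nabla h\|_p+\|h\|_{L^p(\Omega)}\lesssim\|\nabla f\|_p$ as well. On $E_i\setminus\Omega$ we have $h=f-\bar f_i(\rho)$. The manifold $\Sigma_i$ is connected because $n_i\ge2$, and its Poincar\'e inequality gives, for $r\ge3$,
\[
\int_{\Sigma_i}|h(r\omega,y)|^p\,d\omega\,dy\lesssim r^p\int_{\Sigma_i}|\nabla f|^p(r\omega,y)\,d\omega\,dy .
\]
Multiplying by $r^{n_i-1-p}$ and integrating in $r$, we find that $\|h/\rho\|_p\lesssim\|\nabla f\|_p$. Finally, apply \eqref{eq_star} to $h$ and Lemma~\ref{lem_radial} to each $F_i$:
\[
\|\Delta^{1/2}f\|_p\lesssim\|\nabla h\|_p+\|h/\rho\|_p+\sum_{i=1}^l\|\nabla F_i\|_p\lesssim\|\nabla f\|_p .
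\]
This proves Theorem~\ref{thm_main}.
\end{proof}

\begin{remark}
Case 1 alone contains the exponents for which harmonic annihilation is needed in \cite{He1}, namely $1<p\le n_*'$ when $n_*\ge3$ and $1<p<2$ when $n_*=2$. A reader willing to quote \cite{HS,HNS} or \cite{CJLL} for the other exponents, as the earlier proofs do, can therefore omit Case 2. We include it so that the proof depends on none of those theorems.
\end{remark}

\begin{remark}
Case 2 does not use the compact support of $f$. So for $p\ge2$ the inequality holds for every $f\in\D$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} P.~Auscher and T.~Coulhon. Riesz transform on manifolds and Poincar\'e inequalities. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 4:531--555, 2005.

\bibitem{B} D.~Bakry. \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee. In \emph{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math. 1247, pages 137--172. Springer, 1987.

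\bibitem{C} G.~Carron. Riesz transforms on connected sums. \emph{Ann. Inst. Fourier}, 57:2329--2343, 2007.

\bibitem{CCH} G.~Carron, T.~Coulhon, and A.~Hassell. Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends. \emph{Duke Math. J.}, 133:59--93, 2006.

\bibitem{CCFR} L.~Chen, T.~Coulhon, J.~Feneuil, and E.~Russ. Riesz transform for $1\le p\le2$ without Gaussian heat kernel bound. \emph{J. Geom. Anal.}, 27:1489--1514, 2017.

\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li, and H.-Q.~Li. The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds. arXiv:2609.23503, 2026.

\bibitem{CD} T.~Coulhon and X.~T.~Duong. Riesz transform and related inequalities on noncompact Riemannian manifolds. \emph{Comm. Pure Appl. Math.}, 56:1728--1751, 2003.

\bibitem{DR} B.~Devyver and E.~Russ. Reverse inequality for the Riesz transforms on Riemannian manifolds. arXiv:2209.05083, 2022.

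\bibitem{G} A.~Grigor'yan. \emph{Heat Kernel and Analysis on Manifolds}. AMS/IP Studies in Advanced Mathematics 47, 2009.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya. \emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem{HNS} A.~Hassell, D.~Nix, and A.~Sikora. Riesz transforms on a class of non-doubling manifolds II. Preprint, 2019.

\bibitem{HS} A.~Hassell and A.~Sikora. Riesz transforms on a class of non-doubling manifolds. \emph{Comm. Partial Differential Equations}, 44:1072--1099, 2019.

\bibitem{He1} D.~He. Reverse Riesz inequality on manifolds with ends. arXiv:2411.17107, 2024.

\bibitem{He2} D.~He. Stability of the Riesz-type inequalities under gluing. arXiv:2609.21399, 2026.

\bibitem{He3} D.~He. Riesz transform on complete Riemannian manifolds via harmonic annihilation. arXiv:2612.03371, 2026.

\bibitem{JL} R.~Jiang and F.~Lin. Riesz transform on exterior Lipschitz domains and applications. arXiv:2203.00835, 2022.

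\bibitem{KVZ} R.~Killip, M.~Visan, and X.~Zhang. Riesz transforms outside a convex obstacle. \emph{Int. Math. Res. Not.}, 2016(19):5875--5921, 2016.

\bibitem{St1} E.~M.~Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{St2} E.~M.~Stein. \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Annals of Mathematics Studies 63. Princeton University Press, 1970.

\bibitem{Str} R.~S.~Strichartz. Analysis of the Laplacian on the complete Riemannian manifold. \emph{J. Funct. Anal.}, 52:48--79, 1983.

\end{thebibliography}

\end{document}
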